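\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\bU}{\dot{\mathbf U}}
\newcommand{\bff}{\mathbf f}
\newcommand{\bb}{\mathbf b}
\newcommand{\bM}{\mathbf M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{DG structures and divided powers on super Kac--Moody 2-categories}
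\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Egilmez and Lauda categorified small quantum $\mathfrak{sl}_2$ at a fourth root of unity by a differential on the odd 2-category. We extend their differential to all divided powers and to every bar-consistent super Cartan datum. We prove that the resulting twisted complexes categorify the full divided power form of the covering quantum group at $q^2=-\pi$. For $\mathfrak{sl}_2$ the same holds for the compact derived category, and the canonical basis lifts to the simple objects of a $t$-structure. Along the way we prove the decategorification conjecture of Brundan and Ellis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations from link homology theory}
At a fourth root of unity the Jones polynomial of a knot gives its determinant, which is also a value of the Alexander polynomial. Ellis and Qi \cite{ElQ} proposed to lift this coincidence by placing differentials on the odd algebras that are expected to govern odd Khovanov homology \cite{ORS}. These algebras have a degree and a parity, recorded in Grothendieck groups by $q$ and $\pi$. An odd differential of degree two makes such a group a module over
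\[
\cR=\Z[q,q^{-1},\pi]/(\pi^2-1,\ 1+\pi q^2).
\]
Setting $\pi=1$ gives $\Z[\sqrt{-1}]$, so a root of unity appears even in characteristic zero.

\subsection{Covering Kac--Moody algebras}
A covering quantum group \cite{HW,CW,CHW} specializes to a quantum Kac--Moody algebra at $\pi=1$ and to a quantum superalgebra at $\pi=-1$. The basic examples pair $\mathfrak{so}(2n+1)$ with $\mathfrak{osp}(1|2n)$. Let $\bU$ be the idempotented integral form, generated by the divided powers $e_i^{(a)}1_\lambda$ and $f_i^{(a)}1_\lambda$.

Over $\cR$ there are two algebras to categorify. One is the whole of $\bU_\cR$. The other is the small algebra generated by the $e_i1_\lambda$ and $f_i1_\lambda$. The gap is large already for $\mathfrak{sl}_2$. There the summand from weight $\lambda$ to weight $\mu$ has infinite rank in $\bU_\cR$ whenever $\mu-\lambda$ is even. In the small algebra it has rank at most two, and it vanishes if $|\mu-\lambda|>2$.

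\subsection{Categorification}
Quiver Hecke superalgebras \cite{KKT,EKL} categorify the positive half of a covering quantum group \cite{HW,KKO1,KKO2}. Following the rank one construction of Ellis and Lauda \cite{EL}, Brundan and Ellis \cite{BE2} defined a 2-supercategory $\fU$ in all types. They constructed a surjection $\gamma$ from $\bU$ onto its Grothendieck ring and conjectured that $\gamma$ is bijective. This would follow from their nondegeneracy conjecture, which is proved for odd $\mathfrak{sl}_2$ in \cite{DEL,BK} and to our knowledge is open in general.

\subsection{Differential graded structures on categorified quantum groups}
Ellis and Qi \cite{ElQ} categorified the positive half of quantum $\mathfrak{sl}_2$ at $\sqrt{-1}$, in both its small and its divided power form, and they predicted extensions to higher rank. Egilmez and Lauda \cite{EgL} extended the differential to the odd 2-category and categorified the whole small algebra of $\mathfrak{sl}_2$. Their classification of differentials was made unconditional in \cite{DEL}.

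In characteristic $p$ there is a parallel theory of $p$-dg categories. There Elias and Qi \cite{EQ1,EQ2} treated both forms of quantum $\mathfrak{sl}_2$. In higher rank Khovanov and Qi \cite{KQ} made a conjecture for the small positive half, which Stephens \cite{Ste} proved for $\mathfrak{sl}_3$.

\subsection{Main results}
We show that the differential of \cite{EgL} is inner: it is the supercommutator with a sum of dots. This description makes sense in every type, and it equips the divided powers with differentials. Let $\fU^{\rm div}$ be the dg 2-supercategory of products of divided powers, and let $\cT$ be the homotopy category of twisted complexes over it. Over any field of characteristic not two we prove the following.

\begin{enumerate}
\item For every bar-consistent super Cartan datum there is an isomorphism of $\cR$-algebras
\[
\bU_\cR\;\cong\;K_0(\cT)
\]
matching divided powers (Theorem~\ref{thm:main}). At $\pi=1$ this is Lusztig's form of the quantum Kac--Moody algebra at $q=\sqrt{-1}$.
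\item For $\mathfrak{sl}_2$ the category $\cT$ is the entire compact derived category $\cD^c(\fU^{\rm div})$, and the canonical basis lifts to the simple objects of a bounded $t$-structure (Theorem~\ref{thm:rankone}). The main theorem of \cite{EgL} is the part of this statement with divided powers at most one (Corollary~\ref{cor:small}).
\item The map $\gamma$ is an isomorphism for every bar-consistent datum (Theorem~\ref{thm:gamma}). This is an ingredient of (1). We neither assume nor prove nondegeneracy.
\end{enumerate}
One point remains open. In rank at least two we show that $\bU_\cR$ embeds in $K_0(\cD^c(\fU^{\rm div}))$, but not that it is all of it; see Remark~\ref{rem:open}.

Several steps have models in the even theory. Proposition~\ref{prop:EF} is an odd version of the Sto\v si\'c formula \cite{KLMS} and of its $p$-dg refinement \cite{EQ2}, with a different proof. Higher Serre relations were categorified without differentials in \cite{Sto}. The tensor products of Section~\ref{sec:cov} adapt Webster's unfurling \cite{Web} and the comultiplication of Brundan, Savage and Webster \cite{BSW}, and Lemma~\ref{lem:crit} is in the spirit of Rouquier's control by $K_0$ \cite{Rou}. The derivation $z$ in Lemma~\ref{lem:odd} is an odd analogue of the lowering operator of \cite{EQ3}.

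\section{The Kac--Moody 2-supercategory}

\subsection{Definition}
Fix a field $\Bbbk$ of characteristic not two. Fix a finite set $I$ with a parity $|\cdot|$, and a generalized Cartan matrix $(-d_{ij})$ with $d_id_{ij}=d_jd_{ji}$ for positive integers $d_i$. We assume that $d_{ij}$ is even for odd $i$, and that $d_i\equiv|i|\pmod 2$ (\emph{bar-consistency}). The simple roots $\alpha_i$ are linearly independent, as are the coroots $h_i$. For a weight $\lambda$ put $\lambda_i=\langle h_i,\lambda\rangle$.

We use graded 2-supercategories as in \cite{BE1}. Horizontal composition is written $\otimes$, so that $(f\otimes1)(1\otimes g)=(-1)^{|f||g|}(1\otimes g)(f\otimes 1)$. The space $\Hom$ includes all degrees and parities. A \emph{shift} is a product of grading shifts $Q^{\pm1}$ and parity shifts $\Pi$. The symbol $\pm$ denotes a sign whose value does not matter.

The 2-supercategory $\fU$ of \cite[Definition 1.5]{BE2} has the weights as objects. Its 1-morphisms are \emph{words} in $E_i1_\lambda$ and $F_i1_\lambda$. Its 2-morphisms are generated by
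\[
\begin{array}{c|cccc}
&x\colon E_i\to E_i&\tau\colon E_iE_j\to E_jE_i&\eta\colon1_\lambda\to F_iE_i1_\lambda&\eps\colon E_iF_i1_\lambda\to1_\lambda\\ \hline
\text{degree}&2d_i&d_id_{ij}&d_i(1+\lambda_i)&d_i(1-\lambda_i)\\
\text{parity}&|i|&|i||j|&\bar0&\bar0
\end{array}
\]
and by the inverses required below. Subscripts on $x$ and $\tau$ count letters from the left. On $E_iE_j$ we have
\begin{equation}\label{eq:klr}
\tau x_1-(-1)^{|i||j|}x_2\tau=x_1\tau-(-1)^{|i||j|}\tau x_2=\delta_{ij},\qquad \tau^2=Q_{ij}(x_1,x_2).
\end{equation}
Here $Q_{ii}=0$. For $i\ne j$ the polynomial $Q_{ij}(u,v)=Q_{ji}(v,u)$ is homogeneous, is even in $u$ if $i$ is odd, and satisfies $Q_{ij}(u,0)=t_{ij}u^{d_{ij}}$ with $t_{ij}\neq0$. The braid relation holds on $E_iE_jE_k$ unless $i=k\ne j$. In that case its two sides differ by a polynomial in the dots, whose form we will not need. The maps $x,\tau$ with these relations define the \emph{quiver Hecke supercategory} $\fH$, which maps to $\fU$.

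The maps $\eta,\eps$ satisfy the zigzag identities. Finally, put
\[
\sigma=(1\otimes1\otimes\eps)(1\otimes\tau\otimes1)(\eta\otimes1\otimes1)\colon E_jF_i1_\lambda\to F_iE_j1_\lambda .
\]
This map is invertible for $i\neq j$. For $i=j$ the following are invertible, where $x$ acts on the letter $E_i$:
\begin{equation}\label{eq:inv}
\begin{aligned}
(\sigma,\eps x^m)_{0\le m<\lambda_i}&\colon E_iF_i1_\lambda\to F_iE_i1_\lambda\oplus1_\lambda^{\oplus\lambda_i}&&(\lambda_i\ge0),\\
(\sigma,x^m\eta)_{0\le m<-\lambda_i}&\colon E_iF_i1_\lambda\oplus1_\lambda^{\oplus-\lambda_i}\to F_iE_i1_\lambda&&(\lambda_i\le0).
\end{aligned}
\end{equation}

\subsection{Additional properties}
Let $x'$ and $\tau'$ be the mates of $x$ and $\tau$ on the letters $F$. Thus $\eps(1\otimes x')=\eps(x\otimes1)$. Taking mates of the relations gives, for $i=j$,
\begin{gather}
\sigma x=\pm x\sigma\pm\eta\eps,\label{eq:slide}\\
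(\eps\otimes1)(1\otimes\sigma)=(1\otimes\eps)(\tau\otimes1),\qquad
(1\otimes\eps)(\sigma\otimes1)=\pm(\eps\otimes1)(1\otimes\tau').\label{eq:fork}
\end{gather}
It also shows, for all $i$ and $j$, that $\tau$ on $E_j^2$ slides across $F_i$ and that $\tau'$ on $F_i^2$ slides across $E_j$, up to sign.

A dot over a category denotes the Karoubi envelope of its closure under shifts and finite sums. We use four known facts.
\begin{enumerate}
\item[(F1)] For words $Z,Z'$ in $\fH$, the space $\Hom(Z,Z')$ is a free right module over the polynomials in the dots of $Z$. A basis consists of the $\tau_w$, where $w$ runs over the color-preserving permutations, each with any reduced expression \cite{KKT}.
\item[(F2)] On $E_i^a$ the longest product $\tau_{w_0}$ factors as $\iota_ap_a$ through an object $E_i^{(a)}$. The map $\iota_a$ is split injective and is the joint kernel of the $\tau_r$. The map $p_a$ is split surjective and is their joint cokernel. The word $E_i^a$ is a sum of $a!$ shifts of $E_i^{(a)}$ \cite{KL,EKL}. We normalize the shift so that the class of $E_i^{(a)}$ is the divided power. Then $\iota_a$ and $p_a$ have degree $-d_i\binom a2$. The same holds for $F_i$ and $\tau'$.
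\item[(F3)] There is an isomorphism $\omega$ from $\fU$ to its super opposite, reversing 2-morphisms, with $\lambda\mapsto-\lambda$, $E_i\leftrightarrow F_i$, $x\leftrightarrow x'$, $\tau\leftrightarrow\pm\tau'$ and $\eta\leftrightarrow\eps$ \cite[\S3]{BE2}.
\item[(F4)] Spaces of 2-morphisms are finite-dimensional in each degree and vanish in very negative degrees \cite[\S8]{BE2}. Hence $\dot\fU$ is Krull--Schmidt.
\end{enumerate}

\begin{lemma}\label{lem:mod4}
There is a function $\Theta$ on words such that $\deg f-2|f|\equiv\Theta(Z')-\Theta(Z)\pmod4$ for all nonzero homogeneous $f\colon Z\to Z'$. The group $K_0(\dot\fU)$ is free over $\cA=\Z[q^{\pm1},\pi]/(\pi^2-1)$.
\end{lemma}
\begin{proof}
Order $I$. Each pair of letters whose colors $i<j$ occur in this order contributes the even number $d_id_{ij}+2|i||j|$ to $\Theta$. Each letter $F_i$ with weight $\mu$ on its left contributes $d_i(1+\mu_i)$. By bar-consistency the congruence holds for $x,\tau,\eta,\eps$ placed anywhere in a word, so it holds for the inverses and for all composites.

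Thus endomorphisms of degree zero are even. Together with (F4), this shows that no indecomposable object is isomorphic to a nontrivial shift of itself.
\end{proof}

\section{Super dg theory}

\subsection{Inner differentials}
Fix scalars $c_i\in\Bbbk$, with $c_i=0$ unless $d_i=1$. In particular $c_i\ne0$ only for odd $i$. For $s=\pm1$ define \emph{signed letters}, each carrying an odd endomorphism of degree two:
\[
E_{i,s}=(E_i,\ sc_ix),\qquad F_{i,s}1_\lambda=(F_i1_\lambda,\ s(-1)^{\lambda_i}c_ix').
\]
For a signed word $Z$, let $\theta_Z$ be the sum of the endomorphisms of its letters. These anticommute, so $W_Z=\theta_Z^2$ is the sum of the terms $c_i^2x^2$ and $c_i^2x'^2$. It does not depend on the signs.

The element $W$ commutes with $x$ and $\tau$ by \eqref{eq:klr}. It commutes with $\eps$ because $\eps(1\otimes x'^2)=-\eps(x^2\otimes1)$ for odd $i$, and likewise with $\eta$. Hence it commutes with all 2-morphisms and is defined on every 1-morphism of $\dot\fU$.

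\begin{definition}
A \emph{factorization} is a 1-morphism $Y$ of $\dot\fU$ (or an object of $\dot\fH$) with an odd endomorphism $\theta$ of degree two such that $\theta^2=W_Y$. For a map $f$ between factorizations put
\[
\partial f=\theta f-(-1)^{|f|}f\theta .
\]
The composite $YY'$ is given the endomorphism $\theta\otimes1+1\otimes\theta$.
\end{definition}

Then $\partial^2=0$, and $\partial$ satisfies the super Leibniz rule for both compositions. So factorizations form a dg 2-supercategory. For a single color, which we omit from the notation, direct computation gives
\begin{equation}\label{eq:d}
\begin{aligned}
\partial(x^m\colon E_s\to E_{s'})&=c\,(s'-(-1)^ms)\,x^{m+1},\\
\partial(\tau\colon E_sE_{s'}\to E_{s'}E_s)&=c\,(s+s'),\\
\partial(\eps x^m\colon E_sF_{s'}1_\lambda\to1_\lambda)&=-c\,((-1)^ms+(-1)^\lambda s')\,\eps x^{m+1},\\
\partial(\eta\colon1_\lambda\to F_{s'}E_s1_\lambda)&=c\,(s+(-1)^\lambda s')\,x\eta,\\
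\partial(\sigma\colon E_sF_{s'}1_\lambda\to F_{s'}E_s1_\lambda)&=c\,(s-(-1)^\lambda s')\,\eta\eps .
\end{aligned}
\end{equation}
For the last line, give the auxiliary letter $E$ in the definition of $\sigma$ the sign $-(-1)^\lambda s'$, which makes $\eta$ and $\eps$ closed. For distinct colors, $\tau$ and $\sigma$ are closed for all signs. This uses that $\lambda_i$ modulo two is constant on cosets of the root lattice when $i$ is odd.

\begin{remark}
Take all signs to be $+$ and put $\alpha=2c$. Then $\partial x=\alpha x^2$ and $\partial\tau=\alpha$. The maps $\eps,\eta$ are closed for odd $\lambda$, while $\partial\eps=-\alpha\eps x$ and $\partial\eta=\alpha x\eta$ for even $\lambda$. So for $\mathfrak{sl}_2$ this is the differential $\partial_\alpha$ of \cite{EgL}. If $c_i\neq0$, then $E_{i,+}^2$ and $F_{i,+}^2$ are contractible.
\end{remark}

\subsection{Divided powers}
\begin{lemma}\label{lem:div}
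The map $\tau_{w_0}\colon\cdots E_+E_-E_+\to E_+E_-E_+\cdots$ is closed. Here the signs alternate from the right in the source and from the left in the target.
\end{lemma}
\begin{proof}
Let each strand keep its sign. By \eqref{eq:d}, $\partial\tau_{w_0}$ is a combination of the words obtained by deleting the crossing of two strands of equal sign. Their starting positions differ by some $r\ge2$. The remaining word has $\binom a2-1$ letters, but it represents a permutation of length $\binom a2-(2r-1)$. So it is not reduced, and it vanishes.
\end{proof}

Hence $E^{(a)}$ has a unique factorization structure for which $\iota_a$ and $p_a$ are closed. Similarly $F^{(b)}$ is the image of the closed map $\tau'_{w_0}\colon F_+F_-\cdots\to\cdots F_-F_+$. By (F2) we obtain closed \emph{split} and \emph{merge} maps
\begin{equation}\label{eq:split}
E^{(a)}\to E^{(a-1)}E_{(-1)^{a-1}},\qquad E_{(-1)^b}E^{(b)}\to E^{(b+1)},\qquad F^{(b)}\to F_{(-1)^{b-1}}F^{(b-1)} .
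\end{equation}

On the coset of $\lambda$, the isomorphism $\omega$ takes $(Y,\theta)$ to a factorization $(\omega Y,\omega\theta)$ and preserves closed maps. It exchanges $E_i^{(a)}$ and $F_i^{(a)}$ up to shift, provided each $c_i$ is replaced by $(-1)^{\lambda_i}c_i$. We prove everything for all choices of the $c_i$, so we may use this symmetry freely.

\subsection{Grothendieck rings}
Factorizations are closed under shifts and cones. So their homotopy category is triangulated, with translation $Q^{-2}\Pi$.

\begin{definition}
A \emph{monomial} is a composite of factorizations $E_i^{(a)}$ and $F_i^{(a)}$. Let $\fU^{\rm div}$ be the dg 2-supercategory of monomials. Let $\cT$ be the smallest strictly full triangulated subcategory of the homotopy category that contains all shifts of monomials. Define $\cT^+$ in the same way over $\fH$.
\end{definition}

The Yoneda functor identifies $\cT$ with the twisted complexes over $\fU^{\rm div}$, and its idempotent completion with $\cD^c(\fU^{\rm div})$. The groups $K_0(\cT)$ and $K_0(\cT^+)$ are $\cR$-algebras spanned by monomials.

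We identify $Y$ with the projective module $\Hom(-,Y)$, so kernels and images make sense. A \emph{filtration} of $Y$ is a finite chain of $\theta$-stable submodules. If its subquotients are factorizations, then it splits after forgetting $\theta$, and $Y$ is an iterated cone of these subquotients. For example, if $U$ is a finite-dimensional graded complex, then $U\otimes Y$ is filtered by shifts of $Y$.

\begin{lemma}\label{lem:chi}
Forgetting $\theta$ defines algebra maps
\[
\chi\colon K_0(\cT)\to K_0(\dot\fU)\otimes_\cA\cR,\qquad \chi\colon K_0(\cT^+)\to K_0(\dot\fH)\otimes_\cA\cR .
\]
\end{lemma}
\begin{proof}
It suffices to show that a contractible $Y$ has class divisible by $1+\pi q^2$. Pass to the semisimple quotient by the radical. There $W=0$, since $W$ is natural and has positive degree. So $Y$ becomes a contractible complex, and $Y\cong Y'\oplus Q^{2}\Pi Y'$ for some $Y'$.
\end{proof}

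\section{Differentials and filtrations}

Throughout this section we fix $i$ and write $E=E_i$, $F=F_i$.

\subsection{Straightening}
Both filtrations below come from a sequence of factorizations $M_a$ with maps $\psi_t\colon M_a\to M_{a-1}$, $t\ge0$, and an integer $n\ge0$. They satisfy two conditions.
\begin{enumerate}
\item[(S1)] We have $\psi_s\psi_t=\pm Gx_1^sx_2^tH$. Here $H\colon M_a\to YE^2Y'$ and $G\colon YE^2Y'\to M_{a-2}$ are independent of $s,t$. Moreover $\tau H=0$, and $G\tau fH=0$ for all polynomials $f$ in the two dots.
\item[(S2)] We have $\partial\psi_t\in\Bbbk\psi_{t+1}$, and $\partial\psi_{n-1}=0$ if $n\ge1$.
\end{enumerate}
Let $U_k\subset\Hom(M_a,M_{a-k})$ be the span of the $k$-fold products of $\psi_0,\dots,\psi_{n-1}$. By (S2) it is a subcomplex. For a finite set $S\subset\Z_{\geq0}$, let $\psi_S$ be the product of the $\psi_t$ with $t\in S$, with indices decreasing from left to right.

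\begin{lemma}\label{lem:str}
The space $U_k$ is spanned by the $\psi_S$ with $S\subset[0,n)$ and $|S|=k$.
\end{lemma}
\begin{proof}
Let $s\le t$. By \eqref{eq:klr}, $\tau$ commutes with $x_1x_2$ up to sign, and
\[
\tau x_1^{t+1}x_2^s=\sum_{r=s}^t\pm x_1^rx_2^{s+t-r}\pm x_1^sx_2^{t+1}\tau .
\]
By (S1), $\psi_s\psi_t$ is then a combination of the $\psi_r\psi_{s+t-r}$ with $s<r\le t$. This substitution keeps the indices in $[0,n)$ and raises the lexicographic order, so it terminates.
\end{proof}

\subsection{Filtrations for the Serre relations}
We work in $\fH$. Let $X=E_j^{(m)}$ with $j\ne i$, allowing $X=1$. Put
\[
w=md_{ij},\qquad n=N-w\ge0,\qquad M_a=E^{(a)}XE^{(N-a)}\quad(0\le a\le N).
\]
Define $\psi_t$ as follows: split the last strand off $E^{(a)}$, apply $x^t$ to it, cross it over $X$ by a map $\tau_X$, and merge it into $E^{(N-a)}$.

Condition (S1) holds because $\tau$ on $E^2$ slides across $X$ and is killed by splits and merges. By \eqref{eq:split}, the only factor of $\psi_t$ that may fail to be closed is $x^t\colon E_{(-1)^{a-1}}\to E_{(-1)^{N-a}}$. By \eqref{eq:d} it is closed when $t\equiv N-1\pmod2$. Since $w$ is even when $c_i\ne0$, this gives (S2).

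\begin{lemma}\label{lem:free}
For each word $Z$, the space $\bM(Z)=\bigoplus_a\Hom(Z,M_a)$ has a homogeneous subspace $V$ such that $\bM(Z)=\bigoplus_{S\subset[0,n)}\psi_SV$, with each $\psi_S$ injective on $V$.
\end{lemma}
\begin{proof}
By (F1), $\bM(Z)$ is a free module over the dots of $Z$. Let $\overline\bM(Z)$ be its finite-dimensional quotient by these dots. By Lemma~\ref{lem:str}, generating $\overline\bM(Z)$ under $\psi_0,\dots,\psi_{n-1}$ takes at least $2^{-n}\dim\overline\bM(Z)$ elements. It suffices to attain this bound. For then the $\psi_S$ applied to lifts of homogeneous generators form a basis over the dots.

The minimal number of generators is additive on direct sums. So we may replace $X$ by $E_j^m$, since the $\psi_t$ respect its summand $E_j^{(m)}$ and the complement. We may assume that $Z$ has $N$ letters $i$, $m$ letters $j$, and no others. Then $\dim\overline\bM(Z)=2^Nm!$, and we must find $2^wm!$ generators. This is trivial for $n=0$. For $n\geq1$ we use induction on the length of $Z$. By (F1), we choose reduced expressions which first permute the other strands and then move the first strand of $Z$ to its final position.

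\emph{Case $Z=E_iZ'$.} Let $\bM'$ be defined with $N-1$ in place of $N$. Let $\kappa\colon\overline\bM{}'(Z')\to\overline\bM(Z)$ add a strand on the left and merge it into the left divided power. Put $b=N-1-a$, and let $v=(p_a\otimes1\otimes p_b)\tilde v$. Since $\tau_{w_0}$ on $a+1$ strands is $\pm(\tau_{w_0}\otimes1)\tau_a\cdots\tau_1$, we have
\begin{equation}\label{eq:psik}
\psi_t\kappa(v)=\pm(p_a\otimes1\otimes p_{b+1})\,\tau_X\,x_{a+1}^t\,\tau_a\cdots\tau_1\,(1\otimes\tilde v).
\end{equation}
The maps $p$ kill crossings. So a basis diagram survives only if its first strand ends at the first position of one of the two blocks of $E$'s. Hence $\overline\bM(Z)=\im\kappa+\psi_0\im\kappa$.

Now slide one dot down:
\[
(p_a\otimes1)\,x_{a+1}\tau_a\cdots\tau_1=\pm(p_a\otimes1)\,\tau_a\cdots\tau_1x_1\pm(p_a\otimes1)\,\tau_a\cdots\tau_2 .
\]
Indeed, after deleting $\tau_r$ with $r>1$, the factor $\tau_{r-1}$ moves to the top and is killed by $p_a$. The last term is absent if $a=0$. Multiply on the left by $x_{a+1}^{t-1}$ and use \eqref{eq:psik}. This gives $\psi_t\kappa(v)=\pm\kappa(\psi_{t-1}v)$ in $\overline\bM(Z)$ for $t\ge1$.

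By induction $\overline\bM{}'(Z')$ has $2^wm!$ generators under $\psi_0,\dots,\psi_{n-2}$. Their images under $\kappa$ therefore generate $\overline\bM(Z)$.

\emph{Case $Z=E_jZ'$.} Let $\bM'$ be defined with $m-1$ in place of $m$, so that $n$ becomes $n+e$, where $e=d_{ij}$. For $1\le r\le m$, let $\kappa_r\colon\overline\bM{}'(Z')\to\overline\bM(Z)$ add a strand $j$ on the left and move it across $E^{(a)}$ to the $r$-th position of $X$. The images of the $\kappa_r$ span $\overline\bM(Z)$.

In $\psi_t\kappa_r(v)$ the moving strand $i$ crosses the new strand twice. The braid relation on $E_iE_jE_j$ brings these two crossings together, and they produce $Q_{ij}$. Dots on the new strand slide to the bottom and vanish. Therefore
\[
\psi_t\kappa_r(v)=\pm t_{ij}\,\kappa_r(\psi_{t+e}v).
\]
By induction $\overline\bM{}'(Z')$ is spanned by the $\psi_Sv$, where $S\subset[0,n+e)$ and $v$ runs over $2^{w-e}(m-1)!$ elements. We have $\psi_S=\psi_{S\cap[e,n+e)}\psi_{S\cap[0,e)}$. So the $2^wm!$ elements $\kappa_r(\psi_Tv)$ with $T\subset[0,e)$ generate $\overline\bM(Z)$.
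\end{proof}

\begin{proposition}\label{prop:serre}
There are objects $C_k\in\cT^+$, zero unless $0\le k\le w$, with the following property. Each $M_a$ is filtered by shifts of the $C_k$ with $a-n\le k\le a$, and each of $C_a$ and $C_{a-n}$ occurs once.
\end{proposition}
\begin{proof}
Put $C_k=M_{k+n}/U_1M_{k+n+1}$, where $M_a=0$ for $a\notin[0,N]$. Then $C_k=0$ for $k>w$. By Lemma~\ref{lem:free}, $\psi_{[0,n)}$ embeds $C_k$ in $M_k$, so $C_k=0$ for $k<0$.

The submodules $U_lM_{a+l}\subset M_a$, $0\le l\le n$, are $\theta$-stable. By Lemmas~\ref{lem:str} and~\ref{lem:free}, multiplication identifies the subquotients with $U_l\otimes C_{a+l-n}$, compatibly with $\theta$. The quotient for $l=0$ is $C_{a-n}$, and the submodule for $l=n$ is a shift of $C_a$.

Suppose that $C_k\in\cT^+$ for $k<a$, and that these are projective. Then $M_a/C_a$ is projective and lies in $\cT^+$. So $C_a$ has the same two properties, and induction finishes the proof.
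\end{proof}

\begin{corollary}\label{cor:serre}
\begin{enumerate}
\item $E^{(a)}E^{(b)}$ is filtered by shifts of $E^{(a+b)}$.
\item For any $N\geq0$ and any integer $p$, every $[M_a]$ lies in the $\cR$-span of the $[M_l]$ with $l<p$ or $l\ge p+N-w$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) take $X=1$, so that $C_0$ is a shift of $M_0$. Part (2) is trivial if $N\le w$. Otherwise, by unitriangularity, the $[M_l]$ with $l<p$ span the $[C_k]$ with $k<p$. Likewise the $[M_l]$ with $l\ge p+n$ span the $[C_k]$ with $k\ge p$.
\end{proof}

\subsection{Filtrations on $E^{(a)}F^{(b)}$ and $F^{(b)}E^{(a)}$}
Let $\Sigma\colon E_i^aF_j^b\to F_j^bE_i^a$ be the composite of $ab$ maps $\sigma$. It intertwines the crossings up to sign, so it restricts to the joint kernels $E_i^{(a)}F_j^{(b)}\to F_j^{(b)}E_i^{(a)}$. For $i\ne j$ this restriction is a closed isomorphism.

\begin{proposition}\label{prop:EF}
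Put $n=\lambda_i+a-b$. If $n\ge0$, then $E^{(a)}F^{(b)}1_\lambda$ is filtered by shifts of the $F^{(b-k)}E^{(a-k)}1_\lambda$, the $k$-th occurring $\binom nk$ times. If $n\le0$, then $F^{(b)}E^{(a)}1_\lambda$ is filtered by shifts of the $E^{(a-k)}F^{(b-k)}1_\lambda$, the $k$-th occurring $\binom{-n}k$ times.
\end{proposition}
\begin{proof}
The second statement follows from the first by $\omega$, so let $n\ge0$. Put $M_a=E^{(a)}F^{(b)}1_\lambda$, where $b$ varies with $a$ so that $a-b$ is fixed. Define $\psi_t$ by splitting off the two inner strands and applying $\eps x^t$. Its degree is $d_i(2t+1-n)$.

Condition (S1) holds because $\tau$ slides around two nested caps to become $\pm\tau'$, which kills the split of $F^{(b)}$. The inner strands have signs $(-1)^{a-1}$ and $(-1)^{b-1}$, so \eqref{eq:d} gives (S2). Hence $K_a=\bigcap_{t<n}\ker\psi_t$ is a $\theta$-stable submodule of $M_a$.

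\emph{Step 1: caps vanish.} Let $v\in K_a$, viewed in $E^aF^b$, and apply some initial portion of the crossings in $\Sigma$ to obtain $v'$. Call an adjacent pair $EF$ in the resulting word a \emph{$(k,l)$-pair} if its $E$ has crossed $k$ letters and its $F$ has crossed $l$ letters. We claim that on such a pair
\begin{equation}\label{eq:caps}
\eps x^tv'=0\qquad\text{for }t<n+k+l .
\end{equation}
For $k=l=0$ this is the definition of $K_a$.

Suppose $l\geq1$. Discard the crossings that can be moved above the cap. We may then assume that $v'=\sigma v''$, where $\sigma$ is the last crossing on our letter $F$. Locally $v''$ lies in $EEF$, and the last two letters form a $(k,l-1)$-pair. The two letters $E$ have crossed the same letters $F$, so $\tau v''=0$. By \eqref{eq:fork} and \eqref{eq:klr},
\[
\eps x^tv'=\pm(1\otimes\eps)\,\tau x_1^t\,v''=\sum_{r+s=t-1}\pm(x^r\otimes\eps x^s)\,v'',
\]
which vanishes by induction on $k+l$. If $l=0$ and $k\ge1$, move the dots onto $F$ and argue in the same way with the second identity in \eqref{eq:fork}.

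\emph{Step 2: $\Sigma$ is injective on $K_a$.} The weight $\mu$ to the right of a $(k,l)$-pair satisfies
\[
\mu_i=\lambda_i-2(b-1-k)+2l\le n+k+l,
\]
because $k<b$ and $l<a$. By \eqref{eq:inv}, the map $(\sigma,\eps x^t)_{0\le t<\mu_i}$ is split injective for either sign of $\mu_i$. So by \eqref{eq:caps} no crossing in $\Sigma$ kills a nonzero $v'$.

\emph{Step 3: $\partial\Sigma$ vanishes on $K_a$.} By \eqref{eq:d}, each term of $\partial\Sigma$ replaces one $\sigma$ by a multiple of $\eta\eps$. Such a term kills $K_a$ by \eqref{eq:caps}, unless $n=k=l=0$. In that case its coefficient $c_i\big((-1)^{a-1}-(-1)^{\lambda_i+b-1}\big)$ is zero.

\emph{Step 4: counting.} Filter $M_a$ by $\mathcal F_k=\{v:U_{k+1}v=0\}$. Evaluation followed by $\Sigma$ gives injections
\[
\mathcal F_k/\mathcal F_{k-1}\hookrightarrow U_k^*\otimes K_{a-k}\hookrightarrow U_k^*\otimes F^{(b-k)}E^{(a-k)}1_\lambda ,
\]
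which are compatible with $\theta$. By Lemma~\ref{lem:str}, the graded dimension of $U_k$ is coefficientwise at most the balanced binomial $\genfrac[]{0pt}{}nk$ in $q^{d_i}$.

On the other hand, ignore parity. Then (F2) and \eqref{eq:inv} give the relations of quantum $\mathfrak{sl}_2$, and hence the standard identity \cite[23.1.3]{Lus}
\[
\dim_q\Hom(Z,M_a)=\sum_k\genfrac[]{0pt}{}nk\,\dim_q\Hom(Z,F^{(b-k)}E^{(a-k)}1_\lambda).
\]
By (F4) all the injections are therefore bijective, and the bound on $U_k$ is attained whenever the $k$-th term is nonzero.
\end{proof}

\section{Covering Kac--Moody algebras}\label{sec:cov}

\subsection{The covering quantum group}
Let $\bU$ be the idempotented covering quantum group over $\cA$, normalized as in \cite{BE2}, and let $\bff$ be its positive half. Both are generated by divided powers and are free over $\cA$. Multiplication identifies $\bU1_\lambda$ with the tensor product of the negative and positive halves \cite{CHW,Cl}. At $\pi=1$ we get Lusztig's algebra \cite{Lus}. At $q=\pi=1$ we get, over $\Q$, the idempotented enveloping algebra of the Kac--Moody algebra $\mathfrak g$.

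We use the following results.
\begin{enumerate}
\item[(C1)] Sending divided powers to divided powers defines an isomorphism $\bff\cong K_0(\dot\fH)$ \cite{HW,KKO2} and a surjection $\gamma\colon\bU\to K_0(\dot\fU)$ \cite[\S11]{BE2}.
\item[(C2)] Let $\Lambda$ be dominant, and let $a_i(u)$ be monic of degree $\Lambda_i$. Take the quotients of the quiver Hecke superalgebras by the relations $a_i(x)=0$ on the first strand. Induction and restriction between them are exact and satisfy the inversion relations. So they define a 2-representation of $\fU$ with lowest weight $-\Lambda$ \cite{KKO1,KKO2}; see also \cite{BK}.
\end{enumerate}
In (C2) the ground ring may be graded, the $a_i$ are homogeneous, and for odd $i$ only powers of $u$ congruent to $\Lambda_i$ modulo two may occur. The quotients are finitely generated over the ground ring.

\subsection{Tensor products of 2-representations}
In this subsection we forget the $\Z$-grading. A \emph{2-representation} is an action by exact superfunctors on the finite-dimensional supermodules over a direct sum of finite-dimensional superalgebras. We write $\ell$ for length.

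\begin{lemma}\label{lem:crit}
Suppose that $E=E_i$ and $F=F_i$ act with all the relations except possibly \eqref{eq:inv}. Let $L$ be a simple module of weight $\lambda$. Assume that
\begin{enumerate}
\item[(a)] no nonzero $x$-stable submodule of $EFL$ is killed by both $\sigma$ and $\eps$;
\item[(b)] no proper $x$-stable submodule of $FEL$ contains both $\im\sigma$ and $\im\eta$;
\item[(c)] $\ell(EFL)-\ell(FEL)=\lambda_i$.
\end{enumerate}
Then \eqref{eq:inv} holds on $L$.
\end{lemma}
\begin{proof}
Let $S_m=\ker\sigma\cap\bigcap_{t<m}\ker\eps x^t$. By \eqref{eq:slide}, $xS_{m+1}\subset S_m$. So $S_m=S_{m+1}$ forces $S_m=0$ by (a). Since $S_m/S_{m+1}$ embeds in $L$, the map $(\eps x^t)_{t<r}\colon\ker\sigma\to L^{r}$ is bijective for $r=\ell(\ker\sigma)$. Dually, by (b), the map $(x^t\eta)_{t<r'}\colon L^{r'}\to\coker\sigma$ is bijective for $r'=\ell(\coker\sigma)$.

If $r>0$, then $\eps(\ker\sigma)=L$. By \eqref{eq:slide} this gives $\im\eta=\sigma x(\ker\sigma)\subset\im\sigma$, so $r'=0$. Thus one of $r,r'$ is zero, and $r-r'=\lambda_i$ by (c).
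\end{proof}

We next recall the intertwiners. Let $H$ be a quiver Hecke superalgebra on at most three strands. Let $H^{\rm loc}$ be its localization at the nonzero symmetric polynomials in the $x_r^2$, which are central and are not zero divisors. On $E_iE_j$ put
\[
\rho=\begin{cases}0&i\ne j,\\ (x_1-x_2)^{-1}&i=j\text{ even},\\ (x_1-x_2)(x_1^2-x_2^2)^{-1}&i=j\text{ odd},\end{cases}
\qquad \varphi=\tau-\rho,\qquad G_{ij}=Q_{ij}-\rho^2 .
\]
For $i=j$ odd we have $\rho^2=(x_1^2+x_2^2)(x_1^2-x_2^2)^{-2}$. So $G_{ij}$ involves only squares of odd dots. It acts invertibly whenever one of the two dots is invertible and the other is nilpotent.

\begin{lemma}\label{lem:int}
Over the localized dots and the idempotents of words, $H^{\rm loc}$ is generated by the $\varphi_r$, which permute the idempotents. Defining relations are
\[
\varphi_rx_t=(-1)^{|\varphi_r||x_t|}x_{s_r(t)}\varphi_r,\qquad\varphi^2=G_{ij},\qquad\varphi_1\varphi_2\varphi_1=\varphi_2\varphi_1\varphi_2 .
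\]
\end{lemma}
\begin{proof}
The first two relations follow from \eqref{eq:klr} and $\varphi\rho=-\rho\varphi$. By (F1) the $\varphi_w$ form a basis over the localized dots. The difference of the two sides of the third relation is a combination of the $\varphi_w$ with $w\ne w_0$. But it permutes the $x_t^2$ according to $w_0$, so it is zero. These relations already imply that the $\varphi_w$ span, so they are defining.
\end{proof}

\begin{proposition}\label{prop:tensor}
Let $\cV_1,\cV_2$ be 2-representations, each supported on one coset of the root lattice. Suppose that all dots are invertible on $\cV_1$ and nilpotent on $\cV_2$. Then $\cV_1\boxtimes\cV_2$ is a 2-representation, in which $E_i=E_i^1\oplus E_i^2$ and $F_i=F_i^1\oplus F_i^2$ up to parity shifts of the summands. The superscript indicates the factor on which the functor acts.
\end{proposition}
\begin{proof}
\emph{Step 1: an action of the doubled datum.} Let $\fH'$ be the quiver Hecke supercategory of $I\sqcup I$, with $Q=1$ between the two copies. The canonical flips $E_i^1E_j^2\to E_j^2E_i^1$ are even, whereas $\fH'$ requires parity $|i||j|$. To correct this, choose a parity function $p$ on the weights of $\cV_2$ with $p(\mu+\alpha_j)=p(\mu)+|j|$. Replace $E_i^1$ by $\Pi^{|i|p}E_i^1$, and multiply its dot by $(-1)^{|i|p}$. Keep the crossings and flips unchanged, and define the opposite flips as inverses. Write $\phi$ for all flips.

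We use the sign rule of the $\Pi$-envelope \cite{BE1}. Placing a letter shifted by $\Pi$ to the left of a map multiplies the map by $-1$ if its new parity is odd. Placing such a letter on the right does so if its old parity is odd. The relations of $\fH'$ are now checked as follows.
\begin{itemize}
\item Nothing changes within the second copy, or within the first copy when $p=0$. If $p=1$, then on a word with $t$ odd letters in the first copy every odd generator is multiplied by $(-1)^t$. This preserves the relations.
\item Sliding either dot through $\phi$ gives the sign $(-1)^{|i||j|}$, because $p$ changes by $|j|$ across $E_j^2$.
\item Both sides of the braid relation are multiplied by $(-1)^{|i||j||k|(p+1)}$ on $E_i^1E_j^1E_k^2$, and by $(-1)^{|i||j||k|p}$ on $E_i^1E_j^2E_k^2$. The other mixed braid relations follow by composing with flips.
\end{itemize}

\emph{Step 2: an action of $\fH$.} Let $x$ act diagonally on $E_i=E_i^1\oplus E_i^2$. Define the crossing on $E_i^rE_j^s$ to be
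\[
T=\begin{cases}\tau&r=s,\\ \rho+\phi\,G_{ij}&(r,s)=(1,2),\\ \rho+\phi&(r,s)=(2,1),\end{cases}
\]
where $\rho$ depends only on the colors $i,j\in I$. The denominators divide the product of the $x_a^2-x_b^2$ over strands $a$ of the first copy and $b$ of the second. This product is central in $\fH'$ and acts invertibly. So we may check the relations of $\fH$ in the full localization of $\fH'$.

There $T-\rho$ is the intertwiner of $\fH'$, multiplied by $G_{ij}$ when $(r,s)=(1,2)$. It permutes the dots and squares to $G_{ij}$. It satisfies the braid relation because each pair of strands crosses once on each side. By Lemma~\ref{lem:int}, $x$ and $T$ satisfy the relations of $\fH$.

\emph{Step 3: inversion.} The right adjoint of $E_i$ is $F_i=F_i^1\oplus F_i^2$, with the appropriate shifts. Consider the block of $\sigma$ from $E_j^rF_i$ to $F_iE_j^r$. It is a direct sum of two maps. On $E^r_jF^r_i$ it is the map $\sigma$ of $\cV_r$, up to sign. On $E^r_jF^s_i$ with $s\ne r$ it is the mate of $\phi$ or $\phi G_{ij}$, which is invertible. For $i\ne j$ there are no other blocks, so $\sigma$ is invertible.

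For $i=j$ we verify the conditions of Lemma~\ref{lem:crit}. An $x$-stable submodule is the sum of its parts for $r=1$ and $r=2$, since $x$ is invertible on one and nilpotent on the other. If it is killed by $\sigma$ and $\eps$, then its $r$-th part lies in $E^rF^rL$ and is killed by the maps $\sigma$ and $\eps x^t$ of $\cV_r$. So it is zero by \eqref{eq:inv} for $\cV_r$. This is (a). If it contains $\im\sigma$ and $\im\eta$, then it contains $F^sE^rL$ for $s\neq r$, and the images of the maps $\sigma$ and $x^t\eta$ of $\cV_r$. So it is everything, which is (b). Condition (c) is the sum of the corresponding equalities for $\cV_1$ and $\cV_2$. Thus \eqref{eq:inv} holds on simple modules, and by exactness on all modules.
\end{proof}

\subsection{The decategorification conjecture}
\begin{theorem}\label{thm:gamma}
The map $\gamma\colon\bU\to K_0(\dot\fU)$ is an isomorphism.
\end{theorem}
\begin{proof}
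Fix $\lambda$. Choose $\Lambda$ with all $\Lambda_i$ positive and even and with $\lambda+\Lambda$ dominant. Apply (C2) over $\Bbbk[t]$, where $\deg t=2$, with $a_i(u)=u^{\Lambda_i}-t^{d_i\Lambda_i}$. Then set $t=1$. This gives a 2-representation $\cV_1$ of lowest weight $-\Lambda$.

All dots on $\cV_1$ are invertible. The first one is invertible by construction. If one dot is invertible and the next has a nonzero generalized kernel, then $\varphi$ is defined on that kernel and $\varphi^2=G_{ij}$ is invertible there. So $\varphi$ embeds it in the generalized kernel of the previous dot, a contradiction.

Next apply (C2) with $a_i(u)=u^{\lambda_i+\Lambda_i}$, pass to the opposite category, and twist by $\omega$. This gives a 2-representation $\cV_2$ of highest weight $\lambda+\Lambda$ with nilpotent dots.

By Proposition~\ref{prop:tensor}, $K_0(\dot\fU)$ acts on the rational Grothendieck group of $\cV_1\boxtimes\cV_2$, with $q=\pi=1$. As a $\mathfrak g$-module this group contains the tensor product of the groups of $\cV_1$ and $\cV_2$. So it has as a subquotient the tensor product of the simple modules of lowest weight $-\Lambda$ and of highest weight $\lambda+\Lambda$.

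Let $\xi,\xi'$ be the extremal vectors of these modules. An element $\sum u^-u^+1_\lambda$ sends $\xi\otimes\xi'$ to a vector whose terms of top total height are those of $\sum u^+\xi\otimes u^-\xi'$. For a nonzero element this vector is nonzero once all $\Lambda_i$ are large. Hence $\gamma$ is injective after specializing to $q=\pi=1$ over $\Q$.

By (C1) and Lemma~\ref{lem:mod4}, $\gamma$ is a surjection of free $\cA$-modules. So its kernel is a projective direct summand, and it vanishes under this specialization. Its trace ideal is therefore a proper idempotent ideal. The ring $\cA$ is Noetherian and has no nontrivial idempotents. So the trace ideal is zero, and hence so is the kernel.
\end{proof}

\section{Categorification results}

\subsection{The positive half}
Let $\mathbf B$ be the basis of $\bff$ given by the indecomposable objects of $\dot\fH$. For $\bb\in\mathbf B$, let $\epsilon_i(\bb)$ be the largest $n$ such that the simple module $L_\bb$ has a word beginning with $i^n$. Put
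\[
I_i^n=\sum_{m\ge n}e_i^{(m)}\bff,\qquad I_i=I_i^1,\qquad J_i=\sum_{m\ge1}\bff e_i^{(m)} .
\]
We use the following facts and their mirror images. They are the super versions \cite{HW,KKO1,KKO2} of the results of \cite[\S3.2]{KL}.
\begin{enumerate}
\item[(B1)] $I_i^n$ is spanned by the $\bb$ with $\epsilon_i(\bb)\ge n$.
\item[(B2)] There is a bijection $\bb\mapsto\bb'$ from $\{\epsilon_i=n\}$ to $\{\epsilon_i=0\}$ such that $e_i^{(n)}\bb'$ is a unit multiple of $\bb$ modulo $I_i^{n+1}$. The module $L_\bb$ is a quotient of the module induced from $L(i^n)\boxtimes L_{\bb'}$.
\end{enumerate}

\begin{lemma}\label{lem:cry}
Let $\bb\in J_j$ have weight $\nu$, and let $n=\epsilon_i(\bb)\ge1$. Then either $\bb'\in J_j$, or $j=i$ and $n<\nu_i$.
\end{lemma}
\begin{proof}
Some word of $L_\bb$ ends in $j$, and it is a shuffle of $i^n$ with a word of $L_{\bb'}$. This settles the case $j\neq i$.

Suppose that $j=i$, $\bb'\notin J_i$ and $n\ge\nu_i$. At $\pi=1$ and over $\Q(q)$, the quotient $V=\bff/J_i$ is an integrable module over quantum $\mathfrak{sl}_2$ in which $e_i$ is the lowering operator. Indeed, in any finite range of weights it agrees with a simple module of highest weight $\Lambda$, where $\Lambda_i=0$ and the other $\Lambda_k$ are large. The vector $\bb'$ has weight $2n-\nu_i\ge n$ and does not lie in $e_iV$. By complete reducibility, $e_i^n\bb'\notin e_i^{n+1}V$. This contradicts (B2), since $\bb=0$ in $V$.
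\end{proof}

Put $\widetilde A=K_0(\cT^+)$ and $\tilde e_i^{(m)}=[E_i^{(m)}]$. Define $\widetilde I_i^n$, $\widetilde I_i$ and $\widetilde J_i$ in $\widetilde A$ by the same formulas as above, with $\widetilde I_i^n=\widetilde A$ for $n\le0$.

\begin{lemma}\label{lem:span}
For every weight $\nu$ we have $\widetilde A_\nu\subset\widetilde I_i^{\,\nu_i}+\widetilde J_i$.
\end{lemma}
\begin{proof}
We use induction on the number of letters different from $i$. If there are none, the claim is clear. Otherwise, by Corollary~\ref{cor:serre}(1), it suffices to treat $[M_a]y$. Here $M_a=E_i^{(a)}E_j^{(m)}E_i^{(N-a)}$ with $m\geq1$, and $y$ is a monomial. We use a second, descending induction on $N$.

Put $w=md_{ij}$ and $p=\nu_i-N+w$. By Corollary~\ref{cor:serre}(2) we may assume that $a\ge\nu_i$ or $a<p$. In the first case $[M_a]y\in\widetilde I_i^{\,\nu_i}$. In the second case the weight of $\tilde e_i^{(N-a)}y$ pairs with $h_i$ to give $\nu_i-2a+w>N-a$. By the first induction, this element lies in $\widetilde I_i^{N-a+1}+\widetilde J_i$. So modulo $\widetilde J_i$, the element $[M_a]y$ is a combination of elements of the same form with larger $N$.
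\end{proof}

\begin{theorem}\label{thm:half}
The map $\chi\colon K_0(\cT^+)\to\bff_\cR$ is an isomorphism.
\end{theorem}
\begin{proof}
It is surjective because divided powers generate. From now on we extend scalars to $\cR$ in $I_i^n$ and $J_i$. Let $\nu\ne0$, and assume that $\chi$ is bijective in all smaller weights. We work in weight $\nu$.

First, $\chi$ is injective on $\widetilde I_i$. Indeed, by induction, (B2) and Corollary~\ref{cor:serre}(1), $\widetilde I_i$ is spanned by the elements $\tilde e_i^{(n)}\chi^{-1}(\bb')$ with $n\ge1$ and $\epsilon_i(\bb')=0$. Their images are linearly independent by (B2). In the same way $\chi$ is injective on $\widetilde J_j$.

Next we show that each $\bb\in\mathbf B\cap I_i\cap J_j$ has a preimage in $\widetilde I_i\cap\widetilde J_j$. We use descending induction on $n=\epsilon_i(\bb)$. It suffices to find $y\in\widetilde I_i\cap\widetilde J_j$ such that $\chi(y)$ is a unit multiple of $\bb$ modulo $I_i^{n+1}$. For the error then lies in $I_i^{n+1}\cap J_j$, which is spanned by basis elements covered by the induction.

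Let $y_0=\tilde e_i^{(n)}\chi^{-1}(\bb')$. If $\bb'\in J_j$, take $y=y_0$. Otherwise $j=i$ and $n<\nu_i$ by Lemma~\ref{lem:cry}. Then Lemma~\ref{lem:span} gives $y_0=y+y'$ with $y\in\widetilde J_i$ and $y'\in\widetilde I_i^{n+1}$, and this $y$ works.

Every $\bb$ of weight $\nu$ lies in some $I_i$ and in some $J_j$. By the two steps above, its unique preimages in the various $\widetilde I_i$ and $\widetilde J_j$ all coincide. Call this element $\tilde\bb$. The $\tilde\bb$ span each $\widetilde I_i$, so they span $\widetilde A_\nu=\sum_i\widetilde I_i$. They map to a basis, so $\chi$ is injective.
\end{proof}

\subsection{The Grothendieck ring of $\fU^{\rm div}$}
\begin{theorem}\label{thm:main}
For every bar-consistent super Cartan datum and every choice of the scalars $c_i$, there is an isomorphism of $\cR$-algebras
\[
\bU_\cR\longrightarrow K_0(\cT),\qquad e_i^{(a)}1_\lambda\mapsto[E_i^{(a)}1_\lambda],\quad f_i^{(a)}1_\lambda\mapsto[F_i^{(a)}1_\lambda].
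\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:chi} and Theorem~\ref{thm:gamma}, we have an algebra map $\chi\colon K_0(\cT)\to\bU_\cR$ matching divided powers. We show that it sends a spanning set to a basis.

By Proposition~\ref{prop:EF}, $[E_i^{(a)}F_i^{(b)}1_\lambda]$ is a combination of the $[F_i^{(b-k)}E_i^{(a-k)}1_\lambda]$. For $n\geq0$ this is the first statement there. For $n\le0$ it follows from the second by induction on $\min(a,b)$. Divided powers $E_i^{(a)}$ and $F_j^{(b)}$ with $i\ne j$ commute up to shift. Hence $K_0(\cT)1_\lambda$ is spanned by products of a monomial in the $F$'s with a monomial in the $E$'s.

By Theorem~\ref{thm:half}, the classes of the $E$-monomials of weight $\nu$ are spanned by $\operatorname{rank}\bff_\nu$ elements. By $\omega$, the same holds for the $F$-monomials of weight $-\nu$. In each case the images span a free module of the same rank, so they form a basis of it. By the triangular decomposition, the products of these elements map to a basis of $\bU_\cR1_\lambda$.
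\end{proof}

\subsection{The compact derived category for $\mathfrak{sl}_2$}
Let $I$ consist of one odd vertex with $d_i=1$, and let $c\ne0$. The \emph{canonical monomials} are
\[
E^{(a)}F^{(b)}1_\lambda\quad(\lambda\le b-a),\qquad F^{(b)}E^{(a)}1_\lambda\quad(\lambda>b-a).
\]
Up to powers of $\pi$, their classes form the canonical basis of \cite{CW}. For canonical monomials $P,P'$, the space $\Hom(P,P')$ vanishes in negative degrees. In degree zero it is spanned by the identity if $P=P'$, and it is zero otherwise \cite[Proposition 8.2]{EL}. Since $\partial$ has degree two, we also need to control degree one.

\begin{lemma}\label{lem:odd}
The complex $\Hom(P,P')$ has no cohomology in odd degrees.
\end{lemma}
\begin{proof}
Let $P$ have exponents $(a,b)$ and $P'$ have exponents $(a-k,b-k)$, where $k\in\Z$. Put $n=\lambda+a-b$. Modulo two, the function $\Theta$ of Lemma~\ref{lem:mod4} is $\lambda+1$ times the number of letters $F$. The normalizations in (F2) contribute a further $k(a+b)$. So all degrees in $\Hom(P,P')$ are congruent to $k(n+1)$ modulo two. It remains to show that the complex is acyclic when $k$ is odd and $n$ is even.

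Define an odd derivation $z$ of $\fU$ by $z(x)=1$ and $z(\tau)=z(\eta)=z(\eps)=0$. It respects the nilHecke and zigzag relations, and it extends uniquely to the inverses. We have $z(x')=1$ and $z(\tau')=0$. So $z(\theta_Z)$ is a scalar for every signed word $Z$. For $f\colon Z\to Z'$ the Leibniz rule gives
\[
(z\partial+\partial z)f=\big(z(\theta_{Z'})-z(\theta_Z)\big)f .
\]

Composing with the maps $\iota$ and $p$ identifies $\Hom(P,P')$ with a subcomplex of such a space $\Hom(Z,Z')$. It consists of the maps that begin and end with the longest crossings on the two blocks, so it is stable under $z$. The scalar attached to $P$ is $c\,(\{a\}+(-1)^\lambda\{b\})$, where $\{a\}\in\{0,1\}$ is the residue of $a$. For odd $k$, the difference of the two scalars is $c\,((-1)^a+(-1)^{\lambda+b})$. This equals $\pm2c\neq0$ when $n$ is even. So a multiple of $z$ is a contracting homotopy.
\end{proof}

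\begin{theorem}\label{thm:rankone}
For odd $\mathfrak{sl}_2$ we have $\cT=\cD^c(\fU^{\rm div})$. This category has a bounded $t$-structure whose simple objects are the $Q^m\Pi^rP$, with $P$ canonical and $m,r\in\{0,1\}$. In particular
\[
K_0\big(\cD^c(\fU^{\rm div})\big)\cong\bU_\cR(\mathfrak{sl}_2),
\]
and the canonical monomials lift the canonical basis, up to powers of $\pi$.
\end{theorem}
\begin{proof}
Let $\mathcal S$ be the set of objects listed. By Corollary~\ref{cor:serre}(1), its image under $\omega$, and Proposition~\ref{prop:EF}, the set $\mathcal S$ generates $\cT$ as a triangulated category.

For $S,S'\in\mathcal S$, the group $\Hom_\cT(S,S'[l])$ is one parity component of the cohomology of $\Hom(P,P')$ in degree $2l-1$, $2l$ or $2l+1$. So it vanishes for $l<0$. For $l=0$ it is $\Bbbk$ if $S=S'$ and zero otherwise, by positivity and Lemma~\ref{lem:odd}. Here the identity of $P$ is nonzero by Theorem~\ref{thm:gamma}, and it is not a boundary for degree reasons.

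A generating set with these two properties is the set of simple objects in the heart of a bounded $t$-structure \cite[\S1.3]{BBD}, \cite{KY}. A triangulated category with a bounded $t$-structure is idempotent complete \cite{LC}. Hence $\cT=\cD^c(\fU^{\rm div})$, and Theorem~\ref{thm:main} computes its Grothendieck ring.
\end{proof}

\begin{corollary}\label{cor:small}
The compact derived category of the dg 2-supercategory $(\fU,\partial_{2c})$ of \cite{EgL} is the triangulated subcategory of $\cD^c(\fU^{\rm div})$ generated by the shifts of canonical monomials with $a,b\le1$. On Grothendieck rings this inclusion is the inclusion of the small algebra into $\bU_\cR(\mathfrak{sl}_2)$.
\end{corollary}
\begin{proof}
The words $E^2$ and $F^2$ are contractible. So by Proposition~\ref{prop:EF}, the words generate the same triangulated subcategory as these canonical monomials. The proof of Theorem~\ref{thm:rankone} applies to this subcategory. It shows that the subcategory is idempotent complete and that these monomials give a basis of its Grothendieck group.
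\end{proof}

\begin{remark}\label{rem:open}
In every type $\cT$ is dense in $\cD^c(\fU^{\rm div})$. So by Thomason's theorem \cite{Th}, Theorem~\ref{thm:main} identifies $\bU_\cR$ with the subring of $K_0(\cD^c(\fU^{\rm div}))$ generated by the divided powers. This subring is the whole ring exactly when $\cT$ is idempotent complete. We have proved this only in rank one, where the argument relies on the positivity of the spaces of 2-morphisms between canonical monomials.
\end{remark}

\end{document}
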